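\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cY}{\mathcal Y}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{Hoeffding's inequality with Gaussian critical values,\\ in every dimension and every norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a normalized sum of $n$ subGaussian random vectors is dominated, on all convex functions, by $1+7n^{-1/3}$ times a standard Gaussian vector. The dimension is arbitrary and the summands may be martingale differences. Thus, for averages, the universal constant in Talagrand's subGaussian comparison theorem tends to one. We deduce that the Gaussian critical value of any norm, multiplied by a factor $1+o(1)$ that depends only on $n$, is a valid finite-sample critical value for independent subGaussian data, at every level $\alpha\le1/4$. When the covariance equals the variance proxy, this holds for arbitrary convex acceptance regions and at a polynomial rate. We also give randomized, exchangeable and time-uniform versions.
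\end{abstract}

\section{Introduction}

Let $X_1,\dots,X_n$ be random vectors in $\RR^d$ that are conditionally $1$-subGaussian:
\begin{equation}\label{eq:subG}
\EE\big[e^{\ip{\theta}{X_i}}\mid X_1,\dots,X_{i-1}\big]\le e^{|\theta|^2/2}
\quad\text{for all }\theta\in\RR^d .
\end{equation}
Write $S=(X_1+\dots+X_n)/\sqrt n$ and let $G\sim N(0,I_d)$. Hoeffding's inequality \cite{hoeffding} combines Markov's inequality with the comparison
\begin{equation}\label{eq:chernoff}
\EE[\varphi(S)]\le \EE[\varphi(G)]\quad\text{for }\varphi(x)=e^{\ip{\theta}{x}} .
\end{equation}
Its critical values exceed those of $G$. Ramdas and Manole \cite{RM} recovered part of the difference by randomizing Markov's inequality: for $d=1$ and $\alpha=0.05$, their interval closes about half of the gap. It is natural to ask whether assumption \eqref{eq:subG} justifies the Gaussian critical values themselves.

For independent data, in a fixed dimension and at a fixed level, the central limit theorem says that it eventually does. But concentration inequalities are most needed when the dimension is too large, or the level too small, for any Gaussian approximation. There, general methods such as chaining lose constant factors. We present two inequalities showing that these losses vanish as $n$ grows, uniformly in everything else.

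\subsection{The convex Hoeffding inequality (CHI)}

Our first result extends \eqref{eq:chernoff} from exponentials to all convex functions. Throughout,
\[
\kappa_n:=1+7n^{-1/3}.
\]

\begin{theorem}[Convex Hoeffding Inequality]\label{thm:chi}
Under \eqref{eq:subG}, for all $n,d\ge1$ and every convex $\varphi:\RR^d\to\RR$,
\begin{equation}\label{eq:chi}
\EE[\varphi(S)]\le\EE[\varphi(\kappa_nG)] .
\end{equation}
\end{theorem}

Nothing is assumed about the dependence among the coordinates of $X_i$, and $S$ need not be close to any Gaussian vector.

The closest earlier result is the subGaussian comparison theorem, which gives $\EE[\varphi(S)]\le\EE[\varphi(CG)]$ for a universal constant $C$. For suprema of linear functions it follows from Talagrand's majorizing measure theorem \cite{tal87}. For all convex functions it is due to van Handel \cite{vH}, building on Liu \cite{liu}; see also \cite{ST}. Explicit constants were recently obtained through Bayesian estimation \cite{IE,IM}, with $C=\pi/\sqrt2$ in \cite{IM}, and the sharp one-dimensional constants are found in \cite{DP,zhang}. These bounds treat $S$ as a single subGaussian vector, so they do not improve with $n$. For sums of conditionally log-concave vectors, comparisons with nearly matching Gaussians are studied in \cite{RH}.

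\subsection{The Gaussian-quantile Hoeffding inequality (QHI)}

Our second result compares probabilities directly, with no additive error and no constant in front.

\begin{theorem}[Gaussian-quantile Hoeffding Inequality]\label{thm:qhi}
There is an absolute constant $C$ with the following property. Assume \eqref{eq:subG}, and let $K\subset\RR^d$ be closed and convex with $0<P(G\notin K)\le1/4$. Then
\begin{equation}\label{eq:qhi}
P\big(S\notin(1+\varepsilon_n)K\big)\le P(G\notin K)
\end{equation}
in each of the following two cases.
\begin{enumerate}
\item[(a)] The $X_i$ are independent, $K=-K$, and $\varepsilon_n=C/\log(n+1)$.
\item[(b)] $\EE[X_iX_i^\top\mid X_1,\dots,X_{i-1}]=I_d$ for all $i$, and $\varepsilon_n=Cn^{-1/51}$.
\end{enumerate}
\end{theorem}

One may read \eqref{eq:qhi} as a one-sided Berry--Esseen theorem in which the dimension does not appear. Two-sided bounds over convex sets \cite{bentkus,ling} involve $\EE|X_i|^3/\sqrt n$, and in the isotropic case require $d\ll n^{1/3}$. Bounds over rectangles \cite{CCK,CCKK} allow $\log d$ to be a small power of $n$, and some such restriction is necessary \cite{koike}. The small dilation in \eqref{eq:qhi} removes every restriction on $d$, and it cannot be omitted (Section~\ref{sec:sharp}).

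\begin{remark}\label{rem:sigma}
If $|\theta|^2$ in \eqref{eq:subG} is replaced by $\theta^\top\Sigma\theta$, both theorems hold with $G\sim N(0,\Sigma)$, and with $\Sigma$ in place of $I_d$ in (b). Apply them to $\Sigma^{-1/2}X_i$ on the range of $\Sigma$.
\end{remark}

\subsection{Contributions and paper outline}

Section~\ref{sec:chi} proves the CHI. The main new step removes the summands one at a time from a filtration, and converts the information lost at each removal into correlation with a Brownian motion. Section~\ref{sec:rand} combines the CHI with the randomized and exchangeable inequalities of \cite{RM}. Section~\ref{sec:qhi} proves the QHI, and Section~\ref{sec:app} describes statistical consequences. Section~\ref{sec:disc} explains which assumptions are necessary and what remains open, and Section~\ref{sec:sum} concludes. The classical results that we use are stated as (F1)--(F6) in Appendix~\ref{app:facts}.

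\section{Proving the convex Hoeffding inequality}\label{sec:chi}

By monotone convergence, we may assume that $\varphi(x)=\max_{y\in\cY}\{\ip xy-c(y)\}$ for a finite set $\cY\subset\RR^d$. Let $Y$ be a maximizer at $x=S/\kappa_n$, chosen as a function of $S$, and put
\[
w:=\EE[\varphi(G)]+\EE[c(Y)].
\]
Since $\ip xY\le\varphi(x)+c(Y)$, any coupling of $Y$ with a vector $H\sim N(0,TI_d)$ satisfies
\begin{equation}\label{eq:w}
\EE\ip HY\le\sqrt T\,w .
\end{equation}
Our goal is to show that
\begin{equation}\label{eq:goal}
\EE\ip SY\le\kappa_nw .
\end{equation}
This gives $\EE[\varphi(S/\kappa_n)]=\EE\ip SY/\kappa_n-\EE[c(Y)]\le\EE[\varphi(G)]$, which is \eqref{eq:chi} after rescaling $\varphi$. We therefore construct a Gaussian vector that is almost as correlated with $Y$ as $S$ is.

\subsection{Splitting the maximizer into scales}

Let $B$ be a $d$-dimensional Brownian motion independent of the data, and let $O_r=rY+B_r$. For $x\in\RR$, define
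\[
\cF_x=\sigma(O_r:r\le e^{2x}),\quad Y_x=\EE[Y\mid\cF_x],\quad
a(x)=e^{x}\,\EE|Y-Y_x|^2,\quad j(x)=e^{-x}I(Y;\cF_x),
\]
where $I$ denotes mutual information. By Bayes' formula, $Y_x$ converges in $L^2$ to $\EE[Y]$ as $x\to-\infty$, and to $Y$ as $x\to\infty$.

\begin{lemma}\label{lem:area}
$\int_\RR j(x)\,dx=\int_\RR a(x)\,dx\le2w$.
\end{lemma}

The inequality comes from the area identity used by Zadik \cite{zadik}. We repeat the argument with the offsets $c(y)$ included.

\begin{proof}
By (F2), applied with $\cK=\sigma(Y)$ and with trivial $\cK$, we have $I(Y;\cF_x)=\int_{-\infty}^xe^ua(u)\,du$. Fubini's theorem gives the equality.

Next take $G$ independent of $Y$, and for $s\ge0$ let
\[
h(s)=\max_{y\in\cY}\Big\{\ip Gy-c(y)-\frac s2|y-Y|^2\Big\}.
\]
This function is piecewise linear, with $h(0)=\varphi(G)$ and $h(s)=\ip GY-c(Y)$ for large $s$. Its derivative is $-|\hat y_s-Y|^2/2$, where $\hat y_s$ is the maximizer. Hence $2w=\int_0^\infty\EE|\hat y_s-Y|^2ds$. Expanding the square shows that $\hat y_s$ is a function of $G+sY$, and $(Y,G+sY)$ has the law of $(Y,O_{s^2}/s)$. Thus $\EE|\hat y_s-Y|^2\ge\EE|Y-Y_{\log s}|^2$, and we substitute $s=e^x$.
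\end{proof}

\subsection{Replacing the sum on one band of scales}

Fix $L>0$ and $\eta\in(0,1)$, and set
\begin{equation}\label{eq:param}
\lambda=\eta n,\qquad \tau=\frac1\lambda\log\frac1{1-\eta},\qquad T=\frac L\lambda+n\tau .
\end{equation}
Note that $T$ is close to one when $\eta$ is small and $L\ll\eta n$.

\begin{proposition}\label{prop:band}
Let $b\in\RR$, $b'=b+L$ and $\xi=Y_{b'}-Y_b$. On an extension of the probability space there is a vector $W\sim N(0,TI_d)$, independent of $\cF_b$ and with $I(W;\cF_{b'})<\infty$, such that
\[
\EE\ip S\xi\le\EE\ip W\xi-e^{-b'}I(W;\cF_{b'})+\frac12a(b)+\frac T2a(b')+j(b)+j(b').
\]
\end{proposition}

The important feature is that the error terms involve only the two ends of the band. The proof uses Gaussian observations of increasing strength, in the spirit of stochastic localization \cite{eldan}. The choice of strengths was suggested by control representations of the Parisi functional \cite{AC,mourrat}.

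\begin{proof}
\emph{Step 1: the construction.} For $0\le i\le n$ and $v\in[0,T]$, define
\[
\beta_i(v)=e^{b'}\min\{1,e^{\lambda(v-v_i)}\},\qquad v_i=L/\lambda+(n-i)\tau .
\]
Then $\beta_i(0)\le e^b$, $\beta_i(T)=e^{b'}$ and $\beta_{i-1}\le\beta_i$. For $v<v_i$ we have $\beta_i'=\lambda\beta_i$ and $\beta_{i-1}=(1-\eta)\beta_i$, while $\beta_i'=0$ for $v>v_i$. Therefore
\begin{equation}\label{eq:shift}
\beta_i'/n\le\beta_i-\beta_{i-1}\quad\text{almost everywhere.}
\end{equation}

Let $\cC_i=\sigma(X_1,\dots,X_i)$. For $i=n,\dots,0$, we construct a filtration $(\cG^i_v)_{v\le T}$ with $\cG^i_0=\cC_i\vee\cF_b$, and a $\cG^i$-Brownian motion $W^i$. All $\sigma$-fields are completed. We write
\[
\xi^i_v=\EE[\xi\mid\cG^i_v],\qquad m_i(v)=\EE|\xi-\xi^i_v|^2,
\]
using progressively measurable versions. To begin, let $W^n$ be independent of the data and of $B$, and let $\cG^n_v=\cC_n\vee\cF_b\vee\sigma(W^n_u:u\le v)$. Given $(\cG^i,W^i)$, put
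\[
V^i_v=W^i_v+\int_0^v\beta_i(u)\xi^i_u\,du,\qquad
\cG^{i-1}_v=\cC_{i-1}\vee\cF_b\vee\sigma(V^i_u:u\le v)\subset\cG^i_v,
\]
and
\[
W^{i-1}_v=V^i_v-\int_0^v\beta_i(u)\xi^{i-1}_u\,du .
\]
Since $\xi^{i-1}_v=\EE[\xi^i_v\mid\cG^{i-1}_v]$, fact (F2) shows that $W^{i-1}$ is a $\cG^{i-1}$-Brownian motion.

We take $W=W^0_T$, which is $N(0,TI_d)$ and independent of $\cF_b$. We have $\EE\ip{W^n_T}\xi=0$ and $W^{i-1}_T-W^i_T=\int_0^T\beta_i(\xi^i-\xi^{i-1})\,dv$, so
\begin{equation}\label{eq:gain}
\EE\ip W\xi=\sum_{i=1}^ng_i,\qquad g_i:=\int_0^T\beta_i\,(m_{i-1}-m_i)\,dv .
\end{equation}

\emph{Step 2: the information that remains about $X_i$.} Define
\[
p_i=I(X_i;\cF_b\mid\cC_{i-1}),\qquad \Lambda_i=I(\cF_{b'};\cG^i_T\mid\cF_b).
\]
The process $O$ depends on the data only through $Y$, and $W$ is $\cG^0_T$-measurable and independent of $\cF_b$. The chain rule gives
\begin{equation}\label{eq:budget}
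\sum_{i=1}^np_i=e^bj(b),\qquad I(W;\cF_{b'})\le\Lambda_0\le\dots\le\Lambda_n\le e^{b'}j(b').
\end{equation}
Apply the entropy formula in (F2) to $V^i$, once with $\cK=\cC_i\vee\cF_b$ and once with $\cK=\cC_{i-1}\vee\cF_b$. The first entropy is at most $\frac12\int_0^v\beta_i^2\,\EE|\xi^i|^2du$, by Jensen's inequality. The second equals $\frac12\int_0^v\beta_i^2\,\EE|\xi^{i-1}|^2du$. Their difference is $I(X_i;\cG^{i-1}_v\mid\cC_{i-1}\vee\cF_b)$, and thus
\begin{equation}\label{eq:info}
I_v:=I(X_i;\cG^{i-1}_v\mid\cC_{i-1})\le p_i+\frac12\int_0^v\beta_i^2\,(m_{i-1}-m_i)\,du .
\end{equation}
Append one more time point $+$ after $T$, with $\cG^{i-1}_+=\cG^{i-1}_T\vee\cF_{b'}$, and define $I_+$ in the same way. Since $\sigma(X_i)\vee\cG^{i-1}_T\subset\cG^i_T$, the chain rule yields
\begin{equation}\label{eq:infoplus}
I_+=I_T+I(X_i;\cF_{b'}\mid\cG^{i-1}_T)\le I_T+\Lambda_i-\Lambda_{i-1}.
\end{equation}

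\emph{Step 3: the correlation of $X_i$ with $\xi$.} Let $\bar\beta=\max\{\beta_i,e^b\}$, which increases from $e^b$ to $e^{b'}$. Define a measure $\nu$ on $[0,T]\cup\{+\}$ by $d\nu=\bar\beta^{-2}d\bar\beta$ on $[0,T]$ and $\nu(\{+\})=e^{-b'}$. Then
\begin{equation}\label{eq:nu}
\nu([v,T]\cup\{+\})=1/\bar\beta(v).
\end{equation}
Put
\[
f_+=e^b\xi+\int_0^T(\xi-\xi^{i-1}_u)\,d\bar\beta(u),\qquad
f_v=\EE[f_+\mid\cG^{i-1}_v]=\bar\beta(v)\xi^{i-1}_v-\int_0^v\xi^{i-1}_u\,d\bar\beta(u).
\]
Using $f_+=e^{b'}\xi-\int_0^T\xi^{i-1}d\bar\beta$ and \eqref{eq:nu}, we find
\[
\int f_v\,d\nu(v)=\xi+\int_0^T\xi^{i-1}_v\,\frac{d\bar\beta(v)}{\bar\beta(v)}-\int_0^T\xi^{i-1}_u\,\frac{d\bar\beta(u)}{\bar\beta(u)}=\xi .
\]
Since $\EE|f_v|^2=\EE\ip{f_+}{f_v}$, it follows that
\begin{equation}\label{eq:quad}
\int\EE|f_v|^2d\nu=\EE\ip{f_+}\xi=e^b\,\EE|\xi|^2+\int_0^Tm_{i-1}\,d\bar\beta
\le a(b)+n\int_0^T(\beta_i-\beta_{i-1})\,m_{i-1}\,dv,
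\end{equation}
where we used $\bar\beta'\le\beta_i'$ and \eqref{eq:shift}.

We now use the subGaussian assumption. By (F1), for each $v\in[0,T]\cup\{+\}$,
\[
\EE\ip{X_i}{f_v}/\sqrt n\le I_v+\EE|f_v|^2/(2n).
\]
Integrate this against $\nu$. By \eqref{eq:info}--\eqref{eq:quad} and $\beta_i^2/\bar\beta\le\beta_i$, we obtain
\begin{equation}\label{eq:onestep}
\frac{\EE\ip{X_i}\xi}{\sqrt n}\le\frac{g_i}2+\frac12\int_0^T(\beta_i-\beta_{i-1})\,m_{i-1}\,dv
+e^{-b}p_i+e^{-b'}(\Lambda_i-\Lambda_{i-1})+\frac{a(b)}{2n}.
\end{equation}

\emph{Step 4: summation.} Summation by parts gives
\[
\sum_{i=1}^n\int_0^T(\beta_i-\beta_{i-1})\,m_{i-1}\,dv=\sum_{i=1}^ng_i+\int_0^T(\beta_nm_n-\beta_0m_0)\,dv .
\]
Since $Y-Y_b$ is $\cG^n_0$-measurable, $m_n\le\EE|Y-Y_{b'}|^2$. The last integral is therefore at most $Ta(b')$. Summing \eqref{eq:onestep} over $i$, and using \eqref{eq:gain} and \eqref{eq:budget}, proves the proposition.
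\end{proof}

\subsection{Combining the bands}

Each band has produced its own Gaussian vector. We merge these into one, from fine scales to coarse, without increasing the variance.

Fix $b_0\in[0,L]$ and let $b_k=b_0+kL$ for $k\in\mathbb Z$. Let $\xi_k$ and $W_k$ be given by Proposition~\ref{prop:band} for the band $[b_k,b_{k+1}]$, and write $J_k=I(W_k;\cF_{b_{k+1}})$. Fix $N\ge1$, and let $H_N\sim N(0,TI_d)$ be independent of everything else.

Suppose that $H_{k+1}\sim N(0,TI_d)$ is independent of $\cF_{b_{k+1}}$. Conditionally on $\cF_{b_{k+1}}$, obtain $H_k$ from $H_{k+1}$ using an optimal transport plan from $N(0,TI_d)$ to the conditional law of $W_k$. Then $H_k$ has the same conditional law as $W_k$. In particular, it is $N(0,TI_d)$ and independent of $\cF_{b_k}$, so the recursion can continue. By (F3), $\EE|H_k-H_{k+1}|^2\le2TJ_k$. Hence
\begin{align*}
\EE\ip{H_k-H_{k+1}}Y&=\EE\ip{W_k}{\xi_k}+\EE\ip{H_k-H_{k+1}}{Y-Y_{b_{k+1}}}\\
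&\ge\EE\ip{W_k}{\xi_k}-\sqrt{2TJ_k\,e^{-b_{k+1}}a(b_{k+1})}\\
&\ge\EE\ip{W_k}{\xi_k}-e^{-b_{k+1}}J_k-\frac T2a(b_{k+1}).
\end{align*}
Insert Proposition~\ref{prop:band}, sum over $-N\le k<N$, and apply \eqref{eq:w} to $H_{-N}$. This gives
\[
\EE\ip S{Y_{b_N}-Y_{b_{-N}}}\le\sqrt T\,w+\sum_{k\in\mathbb Z}\Big[\Big(T+\frac12\Big)a(b_k)+2j(b_k)\Big].
\]
Since $\EE[S]=0$, the left side tends to $\EE\ip SY$ as $N\to\infty$. Averaging over $b_0\in[0,L]$ and using Lemma~\ref{lem:area}, we get
\begin{equation}\label{eq:final}
\EE\ip SY\le\Big(\sqrt T+\frac{2T+5}L\Big)w .
\end{equation}
Finally, let $u=n^{-1/3}\le1$, $\eta=2u/(1+2u)$ and $L=6/u$. Then $L/\lambda=3u(1+2u)$. Also $n\tau\le1+u$, because $(1+x)\log(1+x)\le x+x^2/2$ for $x\ge0$. So
\[
T\le1+4u+6u^2\le\min\{11,(1+5u/2)^2\},
\]
and the factor in \eqref{eq:final} is at most $1+5u/2+27u/6=\kappa_n$. This proves \eqref{eq:goal} and Theorem~\ref{thm:chi}. \qed

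\section{Randomized and exchangeable versions}\label{sec:rand}

The CHI says that $\varphi(S)/\EE[\varphi(\kappa_nG)]$ is an e-value for every nonnegative convex $\varphi$ for which the denominator is finite and positive. The devices of \cite{RM} therefore apply to it. Let $U\sim\mathrm{Unif}(0,1)$ be independent of the data, and write $S_t=n^{-1/2}\sum_{i\le t}X_i$ and $\bar X_t=t^{-1}\sum_{i\le t}X_i$.

\begin{corollary}[Randomized and Exchangeable CHI]\label{cor:rand}
Assume \eqref{eq:subG}. Let $\varphi\ge0$ be convex, and suppose that $\EE[\varphi(\kappa_nG)]\le\alpha q$ for some $q>0$. Then
\[
P\big(\varphi(S)\ge Uq\ \text{ or }\ \exists t\le n:\varphi(S_t)\ge q\big)\le\alpha .
\]
If $X_1,X_2,\dots$ are i.i.d., then also
\[
P\big(\varphi(S)\ge Uq\ \text{ or }\ \exists t\ge n:\varphi(\sqrt n\,\bar X_t)\ge q\big)\le\alpha .
\]
\end{corollary}

\begin{proof}
The process $(\varphi(S_t))_{t\le n}$ is a submartingale, and $(\varphi(\sqrt n\bar X_t))_{t\ge n}$ is a reverse submartingale. In either case, let $A$ be the event that the process reaches $q$. Doob's inequality gives $P(A)\le\EE[\varphi(S)1_A]/q$. Conditioning on the data gives $P(A^c,\varphi(S)\ge Uq)\le\EE[\varphi(S)1_{A^c}]/q$. Add the two bounds and apply the CHI.
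\end{proof}

Now let $K$ be closed and convex with $\alpha:=P(G\notin K)\in(0,1/4]$. Define $z$ by $\bar\Phi(z)=\alpha$, where $\bar\Phi$ is the standard Gaussian tail, so that $z>2/3$. The set $K$ contains the centered ball of radius $z$, since otherwise its complement would contain a half-space of probability greater than $\alpha$. Thus the gauge $\|x\|_K=\inf\{s>0:x\in sK\}$ is sublinear and $(3/2)$-Lipschitz, and $(1+u)K=K+uK$ contains the $uz$-neighborhood of $K$. By (F4), for $u\ge0$,
\begin{equation}\label{eq:iso}
P(\|G\|_K>1+u)\le\bar\Phi((1+u)z)\le\alpha e^{-uz^2}.
\end{equation}
Integration gives $\EE(\|G\|_K-1)_+\le\alpha/z^2$, and in particular $\EE\|G\|_K\le2$. Taking $\varphi(x)=(\|x\|_K/\kappa_n-1)_+$ and $q=z^{-2}$ in Corollary~\ref{cor:rand} yields an explicit bound.

\begin{corollary}\label{cor:explicit}
Under \eqref{eq:subG} alone,
\[
P\Big(\|S\|_K\ge\kappa_n(1+U/z^2)\ \text{ or }\ \exists t\le n:\|S_t\|_K\ge\kappa_n(1+1/z^2)\Big)\le\alpha .
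\]
\end{corollary}

\section{From convex functions to Gaussian quantiles}\label{sec:qhi}

We keep the notation $K,\alpha,z$, and use $C$ and $\lesssim$ for absolute constants. Corollary~\ref{cor:explicit} already proves the QHI when $n$ is bounded, and when $\alpha$ is very small. We may therefore assume that $n$ exceeds a large absolute constant. It remains to remove the term $1/z^2$ at moderate levels.

\subsection{Independent summands with unknown covariance}

We prove Theorem~\ref{thm:qhi}(a). The norm is split into a maximum of few linear forms, to which a central limit theorem applies, and a remainder, which the CHI controls.

Let $m=\lfloor(\log n)/20\rfloor$. By Corollary~\ref{cor:explicit} we may assume that $z^2\le m$, so that $\alpha\ge e^{-m}$. We have $\|x\|_K=\sup_{t\in K^\circ}\ip tx$, where the polar set $K^\circ$ is symmetric and lies in the ball of radius $3/2$. By (F5), there are partitions $\cA_k$ of $K^\circ$ with $|\cA_k|\le2^{2^k}$ such that
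\[
\sum_{k\ge0}2^{k/2}\operatorname{diam}A_k(t)\le C_0\quad\text{for all }t\in K^\circ,
\]
with $C_0$ absolute. Keep those cells $A\in\cA_k$, with $m<k\le2m$, whose diameter is at most $C_02^{-k/2}/m$. By the pigeonhole principle they cover $K^\circ$. Choose a point $t_A$ in each of them, and add the reflected pairs $(-A,-t_A)$ to the list. The list has $N\ge2$ entries, with $\log N\lesssim4^m$. Define
\[
\psi_A(x)=\sup_{t\in A}\ip{t-t_A}x,\qquad c_A=\EE[\psi_A(G)]\in[0,2],\qquad f(x)=\max_A\{\ip{t_A}x+c_A\}.
\]
Then $f$ is even and convex, and $\|x\|_K=\max_A\{\ip{t_A}x+\psi_A(x)\}$.

Each $\psi_A$ is convex and $\operatorname{diam}(A)$-Lipschitz. Let $u=3C_0/m$. For a cell of level $k$, Gaussian concentration gives $P(\psi_A(G)<c_A-u)\le e^{-4\cdot2^k}$. The CHI applied to $\exp(s\psi_A)$, $s>0$, followed by the same Chernoff bound, gives $P(\psi_A(S)>\kappa_n(c_A+u))\le e^{-4\cdot2^k}$. A union bound now shows that
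\begin{equation}\label{eq:approx}
P\big(\|S\|_K>f(S)+C/m\big)\le e^{-2^m},\qquad P\big(f(G)>\|G\|_K+C/m\big)\le e^{-2^m}.
\end{equation}
The first bound needs $\kappa_n-1\lesssim1/m$; a constant-factor comparison would not suffice.

We compare $f(S)$ with $f(G)$ by the usual smooth-maximum form of Lindeberg's method \cite{chatterjee}. Let $\beta=m\log N$ and
\[
f_\beta(x)=\beta^{-1}\log\sum_A\exp\big(\beta(\ip{t_A}x+c_A)\big),\qquad\text{so that } f\le f_\beta\le f+1/m .
\]
For $r\in\RR$, let $g$ increase smoothly from $0$ at $r+1/m$ to $1$ at $r+2/m$, with $|g^{(l)}|\lesssim m^l$ for $l\le3$. The third derivative of $g\circ f_\beta$ in a direction $x$ is everywhere $\lesssim m^3(\log N)^2\max_A|\ip{t_A}x|^3$ in absolute value. For a $1$-subGaussian vector $x$, this maximum has expectation $\lesssim(\log N)^{3/2}$. Replacing each $X_i$ by an independent centered Gaussian with the same covariance thus changes $\EE[g(f_\beta(S))]$ by at most
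\[
Cm^3(\log N)^{7/2}/\sqrt n\le Cm^3\,128^me^{-10m}\le e^{-4m}.
\]
The resulting Gaussian sum has covariance at most $I_d$, by \eqref{eq:subG}. Anderson's inequality (F6) therefore gives
\[
P(f(S)>r+2/m)\le P(f(G)>r)+e^{-4m}\quad\text{for all }r.
\]
Combining this with \eqref{eq:approx} and \eqref{eq:iso}, we conclude that
\[
P(\|S\|_K>1+C/m)\le P(\|G\|_K>1+1/m)+2e^{-4m}\le\alpha e^{-4/(9m)}+2e^{-4m}\le\alpha,
\]
where the last step uses $\alpha\ge e^{-m}$. \qed

\subsection{A polynomial rate when the covariance equals the proxy}

We prove Theorem~\ref{thm:qhi}(b). Here we apply Lindeberg's method to blocks of summands, and the CHI takes the place of a third-moment bound.

Let $\epsilon=n^{-1/51}$. By Corollary~\ref{cor:explicit} we may assume that $z^2\le1/\epsilon$, so that $\alpha\ge e^{-1/\epsilon}$. For a threshold $r$ to be chosen, define
\[
F(x)=\EE\|x+\epsilon G\|_K,\qquad g(y)=\big(1+e^{-\beta(y-r)}\big)^{-1},\qquad\beta=\epsilon^{-3}.
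\]
The function $F$ is smooth, convex and $(3/2)$-Lipschitz, and $\|x\|_K\le F(x)\le\|x\|_K+2\epsilon$. The function $g$ is increasing, with $|g^{(l)}|\le\beta^lg$ for $l\le3$ and $g(y+h)\le e^{\beta|h|}g(y)$.

Split $\{1,\dots,n\}$ into consecutive blocks with lengths between $\lceil\epsilon^{-21}\rceil$ and $2\lceil\epsilon^{-21}\rceil$. Consider a block of length $sn$, so that $s\lesssim\epsilon^{30}$, and let $\zeta$ be its contribution to $S$. Condition on the earlier blocks. Then $\zeta$ has mean zero and covariance $sI_d$. By the CHI, it is dominated on convex functions by $\zeta'=\rho\sqrt s\,G$, where $\rho=1+7\epsilon^7$. We claim that, for every $x\in\RR^d$,
\begin{equation}\label{eq:block}
\EE[g(F(x+\zeta))]\le(1+C\epsilon s)\,\EE[g(F(x+\zeta'))].
\end{equation}

To see this, write
\[
\ell(v)=\ip{\nabla F(x)}v,\qquad R(v)=F(x+v)-F(x)-\ell(v),\qquad Q=|\ell|+R.
\]
Both $R$ and $Q$ are nonnegative, convex and $C$-Lipschitz. Sublinearity of the gauge gives
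\[
\EE[R(\zeta)]\le\EE[R(\zeta')]\le\big(\sqrt{\epsilon^2+\rho^2s}-\epsilon\big)\,\EE\|G\|_K\lesssim s/\epsilon .
\]
Hence $\EE[Q(\zeta')]\lesssim\sqrt s$. Since $\beta\sqrt s\le1$, Gaussian concentration gives $\EE[Q^3e^{\beta Q}]\lesssim s^{3/2}$ at $\zeta'$. This function is convex, so the same bound holds at $\zeta$. At either vector,
\[
\EE\big|(\ell+R)^2-\ell^2\big|\le2\,\EE[RQ]\le2\big(\EE[R]\,\EE[Q^3]\big)^{1/2}\lesssim s^{5/4}\epsilon^{-1/2}.
\]
Our choices ensure that $\beta^2s^{5/4}\epsilon^{-1/2}+\beta^3s^{3/2}\lesssim\epsilon s$. For $Z\in\{\zeta,\zeta'\}$, Taylor's theorem therefore gives
\[
\EE[g(F(x+Z))]=g+g'\,\EE[R(Z)]+\tfrac12g''\,\EE[\ell(Z)^2]+O(\epsilon s\,g),
\]
where $g,g',g''$ are evaluated at $F(x)$. The second term is no larger for $\zeta$ than for $\zeta'$. The third terms differ by at most $C\beta^2(\rho^2-1)sg\lesssim\epsilon sg$. The expansion also shows that $\EE[g(F(x+\zeta'))]\ge g/2$. This proves \eqref{eq:block}, with a constant that does not depend on $r$.

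Replace the blocks by independent Gaussians, from last to first. By \eqref{eq:block}, we have $\EE[g(F(S))]\le e^{C\epsilon}\,\EE[g(F(\rho G))]$. Consequently
\[
P(\|S\|_K>r+\epsilon)\le\big(1+e^{-1/\epsilon^2}\big)e^{C\epsilon}\Big[P(\rho\|G\|_K>r-3\epsilon)+e^{-1/\epsilon^2}\Big].
\]
Take $r=\rho(1+D\epsilon)+3\epsilon$. By \eqref{eq:iso} and $\alpha\ge e^{-1/\epsilon}$, the bracket is at most $\alpha(e^{-4D\epsilon/9}+\epsilon)$. For a large enough absolute constant $D$, and then for all large $n$, the right side is at most $\alpha$. Since $r+\epsilon=1+O(\epsilon)$, the proof is complete. \qed

\section{Confidence regions, suprema and random matrices}\label{sec:app}

Suppose that $Z_1,\dots,Z_n$ are independent with common mean $\mu$, and that each $Z_i-\mu$ is subGaussian with known matrix proxy $\Sigma$. Let $\|\cdot\|$ be any seminorm, and let $q_\alpha>0$ be the $(1-\alpha)$-quantile of $\|\Sigma^{1/2}G\|$. By the QHI and Remark~\ref{rem:sigma}, for every $\alpha\le1/4$,
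\begin{equation}\label{eq:region}
\Big\{\mu':\ \|\bar Z_n-\mu'\|\le\Big(1+\frac C{\log(n+1)}\Big)\frac{q_\alpha}{\sqrt n}\Big\}
\end{equation}
covers $\mu$ with probability at least $1-\alpha$. Gaussian data belong to the model, so no radius below $q_\alpha/\sqrt n$ is valid. Thus \eqref{eq:region} has the smallest valid radius up to a factor $1+o(1)$, uniformly in $d$, $\Sigma$, the seminorm and $\alpha$. Examples include chi-squared balls, simultaneous intervals for any family of contrasts, and operator-norm balls.

For any bounded set $\Theta\subset\RR^d$, the CHI gives
\[
\EE\sup_{\theta\in\Theta}\frac1{\sqrt n}\sum_{i=1}^n\ip\theta{X_i}\le(1+7n^{-1/3})\,\EE\sup_{\theta\in\Theta}\ip\theta G .
\]
Upper bounds on Gaussian widths thus carry over to subGaussian averages with their leading constants, and no entropy condition on $\Theta$ is needed. For instance, let the $X_i$ be $p\times p$ random matrices that satisfy \eqref{eq:subG} for the Frobenius inner product. A standard Gaussian matrix has expected operator norm at most $2\sqrt p$, so $\EE\|S\|_{\mathrm{op}}\le2\kappa_n\sqrt p$ for all $p$, however the entries of $X_i$ depend on one another.

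\section{Discussion}\label{sec:disc}

\subsection{What cannot be removed}\label{sec:sharp}

\emph{Some dilation is necessary.} Let all coordinates of all the $X_i$ be independent random signs. For odd $n=2k+1$, each coordinate of $S$ has mean absolute value
\[
\sqrt n\binom{2k}k4^{-k}=\sqrt{2/\pi}\,\Big(1+\frac1{4n}+O(n^{-2})\Big).
\]
So $\kappa_n$ cannot be replaced by $1+o(1/n)$. Moreover, let $K$ be the $\ell_1$-ball of Gaussian measure $3/4$, and fix a large odd $n$. By the law of large numbers, $P(S\notin(1+\frac1{5n})K)\to1$ as $d\to\infty$.

\emph{The subGaussian assumption is necessary for the CHI.} Suppose that an i.i.d.\ sequence satisfies \eqref{eq:chi} for all $n$, with any factors tending to one. Taking $\varphi(x)=e^{\sqrt n\ip\theta x}$, extracting $n$th roots and letting $n\to\infty$ recovers \eqref{eq:subG}.

\emph{The QHI fails for general martingales.} Take $d=1$, and stop a simple random walk when $S_t$ first leaves $(1+\varepsilon_n)K$. The exit probability tends to that of Brownian motion on $[0,1]$, which exceeds $P(G\notin K)$. Corollary~\ref{cor:explicit} still applies in this setting.

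\subsection{The role of randomization}

By Strassen's theorem \cite{strassen}, the CHI is equivalent to the existence of a noise vector $N$ with $\EE[N\mid S]=0$ such that $S+N$ is exactly $N(0,\kappa_n^2I_d)$. This noise depends on the unknown distribution, so the analyst cannot generate it. Its existence is enough, and the region \eqref{eq:region} is deterministic and invariant to the order of the data.

\subsection{Rates and constants}

There is a gap between the rate $n^{-1/3}$ in the CHI and the lower bound $n^{-1}$. We do not know whether Theorem~\ref{thm:qhi}(a) holds at a polynomial rate, and the exponent $1/51$ in part (b) has not been optimized. We have not computed the constant $C$, so the bounds that can be evaluated numerically are those of Theorem~\ref{thm:chi} and Section~\ref{sec:rand}. Even these need large $n$ to be competitive in low dimension, where the interval of \cite{RM} remains shorter at moderate sample sizes.

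\section{Summary}\label{sec:sum}

Hoeffding's assumption compares each observation with a Gaussian only through exponential functions. For an average, this implies a comparison on all convex functions and, under independence, on the upper quantiles of all norms. The only cost is a dilation that tends to one at a rate depending on the sample size alone.

\appendix

\section{Classical results used in the proofs}\label{app:facts}

\begin{description}
\item[(F1) Entropy inequality.] Assume \eqref{eq:subG}, and let $f$ be a bounded random vector, measurable with respect to $\cG\supset\cC_{i-1}=\sigma(X_1,\dots,X_{i-1})$. Then
\[
\EE\ip{X_i}f\le I(X_i;\cG\mid\cC_{i-1})+\tfrac12\EE|f|^2 .
\]
This is the Donsker--Varadhan inequality $\EE_P[h]\le\mathrm{KL}(P\|Q)+\log\EE_Q[e^h]$ \cite[Chapter~4]{BLM}, with $h=\ip{X_i}f-|f|^2/2$. Here $Q$ makes $X_i$ and $\cG$ conditionally independent given $\cC_{i-1}$ and preserves their conditional laws, so that $\EE_Q[e^h]\le1$.

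\item[(F2) Innovations and their entropy.] Let $W$ be a Brownian motion for a filtration $(\cG_v)$, let $h$ be bounded and progressively measurable, and let $V_v=W_v+\int_0^vh_u\,du$. For $\cK\subset\cG_0$, put $\cK_v=\cK\vee\sigma(V_u:u\le v)$ and $\hat h_v=\EE[h_v\mid\cK_v]$. Then $V_v-\int_0^v\hat h_u\,du$ is a $(\cK_v)$-Brownian motion, and
\[
\EE\,\mathrm{KL}\big(\mathrm{Law}(V|_{[0,v]}\mid\cK)\,\big\|\,\text{Wiener measure}\big)=\frac12\int_0^v\EE|\hat h_u|^2du .
\]
See \cite[Chapter~7]{LS} and \cite{duncan}, applied conditionally on $\cK$.

\item[(F3) Transportation inequality.] For every law $\pi$ on $\RR^d$, the quadratic Wasserstein distance satisfies $W_2^2(\pi,N(0,TI_d))\le2T\,\mathrm{KL}(\pi\|N(0,TI_d))$ \cite{tal96}. Optimal plans can be chosen measurably in $\pi$ \cite[Corollary~5.22]{villani}.

\item[(F4) Gaussian isoperimetry and concentration.] If $P(G\notin A)=\bar\Phi(z)$, then $P(\operatorname{dist}(G,A)>h)\le\bar\Phi(z+h)$ for $h\ge0$. If $\psi$ is $l$-Lipschitz, then $\EE[e^{s(\psi(G)-\EE\psi(G))}]\le e^{s^2l^2/2}$ for all real $s$ \cite[Chapters~5 and~10]{BLM}.

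\item[(F5) Majorizing measure theorem.] Every nonempty bounded $\Theta\subset\RR^d$ admits partitions $(\cA_k)_{k\ge0}$, with $|\cA_k|\le2^{2^k}$, such that
\[
\sup_{t\in\Theta}\sum_{k\ge0}2^{k/2}\operatorname{diam}A_k(t)\le C\,\EE\sup_{t\in\Theta}\ip tG .
\]
Here $A_k(t)$ is the cell of $\cA_k$ containing $t$, and $C$ is absolute \cite[Theorem~2.10.1]{tal21}.

\item[(F6) Anderson's inequality.] If $G'\sim N(0,\Sigma)$ with $\Sigma\preceq I_d$, then $P(G'\notin A)\le P(G\notin A)$ for every closed symmetric convex set $A$ \cite{anderson}.
\end{description}

\end{document}
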